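\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{ex}[thm]{Example}
\newtheorem{rec}[thm]{Recollection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FM}{FM}
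\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Derived cancellation for projective spaces and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $X$ and $Y$ are smooth complex projective varieties and $X\times\bP^n$ is derived equivalent to $Y\times \bP^n$, then $X$ is derived equivalent to $Y$. We also show that every Fourier--Mukai partner of $X\times\bP^n$ is the product of $\bP^n$ with a partner of $X$, and we describe all of the equivalences. The same holds with $\bP^n$ replaced by any Fano variety that has a torus action with finitely many fixed points, or by any smooth projective toric variety with no $K$-trivial invariant curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

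A theorem of Bondal and Orlov \cite{BO01} says that a smooth projective variety $V$ whose canonical bundle is ample or anti-ample can be recovered from its bounded derived category of coherent sheaves $\D(V)$. More precisely,
\begin{enumerate}
\item every smooth projective $W$ with $\D(W)\cong\D(V)$ is isomorphic to $V$, and
\item every equivalence $\D(W)\to \D(V)$ is \emph{standard}, meaning that it is composed of an isomorphism, a twist by a line bundle, and a shift.
\end{enumerate}
Both statements fail in general. One would then like to determine the set $\FM(V)$ of isomorphism classes of such $W$, which are called the \emph{Fourier--Mukai partners} of $V$.

We study this problem for products. For isomorphisms of varieties, Fujita \cite{F81} proved that a factor $Z$ with $H^1(Z,\cO_Z)=0$ can always be cancelled. Since an equivalence $\D(Y)\cong\D(X)$ induces an equivalence $\D(Y\times Z)\cong\D(X\times Z)$, the derived form of the cancellation problem reads as follows.

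\begin{quest}\label{Q:main}
Let $X$, $Y$ and $Z$ be smooth projective varieties. Does $\D(X\times Z)\cong\D(Y\times Z)$ imply $\D(X)\cong\D(Y)$? Is every partner of $X\times Z$ the product of $Z$ with a partner of $X$?
\end{quest}

Some condition on $Z$ is needed. Shioda \cite{S77} found elliptic curves with $X\times Z\cong Y\times Z$ and $X\not\cong Y$, and such $X$ and $Y$ are not derived equivalent. The product structure matters too: a non-trivial $\bP^1$-bundle over an elliptic curve can have many partners, although its base has only one \cite{U17}.

To our knowledge, Question~\ref{Q:main} has been open for general $X$ even when $Z=\bP^1$. If $X$ is a curve, the answer in that case is contained in the classification of partners of surfaces \cite{BM01,K02,U17}. In higher dimensions, the reconstruction theorems of \cite{BO01,K02,Fa12} require that $K$ or $-K$ be big, or that there be no curves of canonical degree zero, and the method of \cite{T06} requires sections of a power of the canonical bundle. Example~\ref{Ex:general_type} shows that all of these conditions fail on $X\times\bP^1$ as soon as $K_X$ is ample.

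Our condition on $Z$ is stated in terms of group actions. Given an action $\lambda$ of $\bG_m$ on $Z$ and a point $z$, let $\mu_Z(z,\lambda)$ be the sum of the weights of $\bG_m$ on the tangent space at $\lim_{t\to0}\lambda(t)z$.

\begin{hyp}\label{H:main}
Let $Z$ be a smooth complex projective variety with $H^1(Z,\cO_Z)=0$. Assume that for every irreducible closed curve $C\subset Z$ there is an action $\lambda$ of $\bG_m$ on $Z$ such that $\mu_Z(-,\lambda)$ is not constant on $C$.
\end{hyp}

We check in Propositions~\ref{P:fano} and~\ref{P:toric} that these hypotheses hold for
\begin{enumerate}
\item every Fano variety that has a torus action with finitely many fixed points, which includes $\bP^n$, all flag varieties $G/P$, and all spherical Fano varieties, and
\item every smooth projective toric variety such that $K_Z\cdot C\neq0$ for all invariant curves $C$.
\end{enumerate}
For such $Z$ we answer both parts of Question~\ref{Q:main}, with no assumption on $X$.

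\begin{thm}\label{T:main}
Assume Hypotheses~\ref{H:main}, and let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item Let $W$ be a smooth projective variety and $\Phi:\D(W)\to\D(X\times Z)$ an equivalence. Then there are a smooth projective variety $Y$, an isomorphism $\alpha:W\to Y\times Z$, an equivalence $\Phi_0:\D(Y)\to\D(X)$, and a line bundle $L$ on $W$ such that
\[
\Phi\cong(\Phi_0\boxtimes\id)\circ\alpha_*\circ(L\otimes-).
\]
\item The map $\FM(X)\to\FM(X\times Z)$ given by $Y\mapsto Y\times Z$ is a bijection.
\item If $Y$ is a smooth projective variety with $\D(Y\times Z)\cong\D(X\times Z)$, then $\D(Y)\cong\D(X)$.
\end{enumerate}
\end{thm}

As a consequence, both conclusions of the Bondal--Orlov theorem hold for $X\times Z$ whenever $K_X$ is ample (Corollary~\ref{C:reconstruction}).

\medskip
\noindent\textbf{Canonical weights.}
\medskip

Let $\Gamma\subset W\times V$ be the support of the kernel of an equivalence $\D(W)\cong\D(V)$. Because equivalences commute with Serre functors, $K_W$ and $K_V$ have the same degree on every curve in $\Gamma$. This is the basis of Kawamata's work \cite{K02}. On $V=X\times Z$ it gives little information, since the degrees of $K_X$ and $K_Z$ can cancel.

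We use an equivariant refinement. By a theorem of Rouquier \cite{R11}, an action $\lambda$ of $\bG_m$ on $V$ determines an action $\lambda'$ on $W$. We show in Proposition~\ref{P:weights} that
\[
\mu_V(v,\lambda)-\mu_W(w,\lambda')\quad\text{is constant for }(w,v)\in\Gamma.
\]
If $\bG_m$ acts on $X\times Z$ through $Z$, then $X$ contributes nothing to these weights. They therefore detect $K_Z$ separately from $K_X$.

\medskip
\noindent\textbf{Outline of the proof of Theorem~\ref{T:main}.}
\medskip

The comparison of weights shows that every function $\mu_Z(-,\lambda)$ is constant on the support of $\Phi(\cO_w)$. Under Hypotheses~\ref{H:main}, this support must then lie in a single fiber $X\times\{f(w)\}$.

In Section~\ref{S:vertical} we classify the equivalences with this property, for arbitrary $Z$. We show that $\Phi(\cO_w)\cong G_w\boxtimes\cO_{f(w)}$ for some $G_w\in\D(X)$, that $f:W\to Z$ is smooth, and that each fiber of $f$ is a partner of $X$. The set of objects $G_w$ parameterized by a fiber turns out to be the same for all fibers, and this trivializes $f$. Passing from an equivalence to equivalences between fibers is an idea that appears in \cite{T06,LO21}. We give direct proofs of the statements that we need.

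\section{Canonical weights on Fourier--Mukai kernels}

\subsection{Preliminaries}

We work over $\bC$. Varieties are irreducible, points are closed points, and equivalences are exact and $\bC$-linear. Pullbacks, pushforwards and tensor products of complexes are derived. We write $\cO_w$ for the skyscraper sheaf at $w$. The support of a complex is the union of the supports of its cohomology sheaves.

Let $W$ and $V$ be smooth projective varieties, and let $p$ and $q$ be the projections from $W\times V$ to $W$ and $V$. An object $\cE\in\D(W\times V)$ is the kernel of the functor $\Phi_\cE=q_*(\cE\otimes p^*(-))$, and $\Phi_\cE(\cO_w)$ is the restriction of $\cE$ to $\{w\}\times V$. By Orlov's theorem \cite[Thm.~5.14]{H06}, every equivalence has a kernel. If $\Phi_\cE$ is an equivalence, then so is the functor $\Phi_\cE\boxtimes\id:\D(W\times Z)\to\D(V\times Z)$ with kernel $\cE\boxtimes\cO_{\Delta_Z}$.

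\begin{rec}\label{R:standard}
The following facts can be found in \cite[Chs.~5--7]{H06}.
\begin{enumerate}
\item If $\Phi_\cE$ is an equivalence, then $\dim W=\dim V$ and $\cE\otimes p^*\omega_W\cong\cE\otimes q^*\omega_V$.
\item If $\Phi_\cE$ is an equivalence, then $\Supp\cE$ surjects onto $W$ and onto $V$. Its fiber over $w$ is $\Supp\Phi_\cE(\cO_w)$, which is connected.
\item An equivalence that sends every $\cO_w$ to the skyscraper sheaf of a point is isomorphic to $\alpha_*(L\otimes-)$, for an isomorphism $\alpha:W\to V$ and a line bundle $L$ on $W$.
\item (Bondal--Orlov, Bridgeland.) Let $F_w=\Phi_\cE(\cO_w)$. Assume that $\Hom(F_w,F_w)=\bC$ and $F_w\otimes\omega_V\cong F_w$ for all $w$, and that $\Ext^i(F_w,F_{w'})=0$ unless $w=w'$ and $0\leq i\leq\dim W$. Then $\Phi_\cE$ is an equivalence.
\end{enumerate}
\end{rec}

\begin{rec}[Rouquier's isomorphism]\label{R:rouquier}
An equivalence $\Phi_\cE$ induces an isomorphism of algebraic groups
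\[
\Aut^0(W)\times\Pic^0(W)\cong\Aut^0(V)\times\Pic^0(V),
\]
under which $(\varphi,L)$ corresponds to $(\psi,M)$ if and only if
\[
p^*L\otimes(\varphi\times\id)^*\cE\cong q^*M\otimes(\id\times\psi)_*\cE.
\]
See \cite[Thm.~4.18]{R11}, and \cite[Lem.~3.1]{PS11} for this formulation.
\end{rec}

We will also need the endomorphisms of the kernel over open subsets of $W$.

\begin{lem}\label{L:endomorphisms}
If $\Phi_\cE$ is an equivalence and $W'\subset W$ is open, then every endomorphism of $\cE|_{W'\times V}$ is multiplication by a unique regular function on $W'$. In particular, $\End(\cE)=\bC$.
\end{lem}

\begin{proof}
The complex $\mathcal A=p_*(\cE^\vee\otimes\cE)$ is perfect. Its derived fiber at $w$ is
\[
\RHom(\Phi_\cE(\cO_w),\Phi_\cE(\cO_w))\cong\RHom(\cO_w,\cO_w),
\]
which has no negative cohomology and is spanned by the identity in degree $0$. So all derived fibers of the cone of the unit $\cO_W\to\mathcal A$ lie in degrees $\geq1$. The cone is then locally a complex of vector bundles in degrees $\geq 1$, and hence $H^0(W',\cO_W)\to H^0(W',\mathcal A)$ is bijective.
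\end{proof}

\subsection{Comparison of weights}

\begin{defn}[Canonical weight]
Let $\lambda:\bG_m\to\Aut^0(V)$ be an action on a smooth projective variety $V$. For $v\in V$, the limit $v_0=\lim_{t\to0}\lambda(t)v$ exists and is a fixed point. We define $\mu_V(v,\lambda)$ to be the integer such that $\lambda(t)$ acts on $\det T_{v_0}V$ by $t^{\mu_V(v,\lambda)}$.
\end{defn}

Up to sign, this is the Hilbert--Mumford weight of $v$ for $\omega_V$ with its natural linearization. No positivity of $\omega_V$ is assumed.

\begin{prop}\label{P:weights}
Let $\Phi_\cE:\D(W)\to\D(V)$ be an equivalence and let $\lambda$ be an action of $\bG_m$ on $V$. Then there are an action $\lambda'$ of $\bG_m$ on $W$ and an integer $c$ such that
\[
\mu_V(v,\lambda)=\mu_W(w,\lambda')+c\qquad\text{for all }(w,v)\in\Supp\cE.
\]
In particular, $\mu_V(-,\lambda)$ is constant on $\Supp\Phi_\cE(\cO_w)$ for every $w\in W$.
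\end{prop}

\begin{proof}
Under Recollection~\ref{R:rouquier}, the homomorphism $t\mapsto(\lambda(t),\cO_V)$ corresponds to a homomorphism $\bG_m\to\Aut^0(W)\times\Pic^0(W)$. Its second component is trivial, because $\Pic^0(W)$ is an abelian variety. Let $\lambda'$ be the first component, and let $\bG_m$ act on $W\times V$ by $g_t=\lambda'(t)\times\lambda(t)$. Then $g_t^*\cE\cong\cE$ for every $t\in\bC^*$.

It follows that the closed set $\Supp\cE$ is invariant, so it contains the limit of each of its points as $t\to 0$. Neither weight changes when a point is replaced by its limit. It therefore suffices to show that $\mu_W(w,\lambda')-\mu_V(v,\lambda)$ takes the same value at all fixed points $(w,v)\in\Supp\cE$.

Let $g=g_2$ and $\cL=p^*\omega_W\otimes q^*\omega_V^{-1}$. Pullback of differential forms gives an isomorphism $b:g^*\cL\to\cL$. Choose isomorphisms
\[
a:g^*\cE\to\cE\qquad\text{and}\qquad s:\cE\to\cE\otimes\cL,
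\]
the second of which exists by Recollection~\ref{R:standard}(1). Both $(a\otimes b)\circ g^*s$ and $s\circ a$ are isomorphisms $g^*\cE\to\cE\otimes\cL$. By Lemma~\ref{L:endomorphisms}, there is a scalar $\kappa\in\bC^*$ such that
\begin{equation}\label{E:scalar}
(a\otimes b)\circ g^*s=\kappa\cdot s\circ a.
\end{equation}

Now let $y=(w,v)\in\Supp\cE$ be a fixed point. Choose a cohomology sheaf of $\cE$ whose ordinary fiber $H$ at $y$ is non-zero, and let $r=\dim H$. Since $g(y)=y$, the map $a$ induces an automorphism $a_y$ of $H$. The map $s$ induces an isomorphism $s_y:H\to H\otimes\cL|_y$, and $b$ acts on the line $\cL|_y$ by the scalar
\[
b_y=2^{\mu_W(w,\lambda')-\mu_V(v,\lambda)}.
\]
After choosing a basis of $\cL|_y$, equation \eqref{E:scalar} becomes $b_y\,a_ys_y=\kappa\,s_ya_y$ in $\mathrm{GL}(H)$. Taking determinants gives $b_y^r=\kappa^r$. As $b_y$ is a positive real number, we get $b_y=|\kappa|$, which does not depend on $y$.
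\end{proof}

\begin{ex}\label{Ex:general_type}
Let $V=X\times\bP^1$, where $\dim X>0$ and $K_X$ is ample. Restricting to the two factors shows that $H^0(V,\omega_V^{m})=0$ for all $m\neq0$. Moreover, $V$ is covered by curves of canonical degree zero. Indeed, let $D\subset X$ be a smooth curve and let $e=K_X\cdot D$. For $N\gg0$, the surface $D\times\bP^1$ has very ample divisors of degree $2N$ over $D$ and degree $Ne$ over $\bP^1$, and $K_V$ has degree zero on them. So degrees alone do not rule out that the objects $\Phi_\cE(\cO_w)$ are supported on such curves.

On the other hand, let $\lambda$ scale the affine coordinate of $\bP^1$. Then $\mu_V(-,\lambda)$ equals $-1$ on $X\times\{\infty\}$ and $1$ elsewhere. By Proposition~\ref{P:weights}, the support of $\Phi_\cE(\cO_w)$ never surjects onto $\bP^1$.
\end{ex}

\section{Equivalences with vertical support}\label{S:vertical}

In this section $X$, $Z$ and $W$ are arbitrary smooth projective varieties. We write $V=X\times Z$, $m=\dim X$ and $d=\dim Z$, and we let $\pi:V\to X$ be the projection. Our goal is the following criterion.

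\begin{thm}\label{T:vertical}
Let $\Phi=\Phi_\cE:\D(W)\to\D(X\times Z)$ be an equivalence. Assume that for every $w\in W$ there is a point $f(w)\in Z$ such that $\Supp\Phi(\cO_w)\subset X\times\{f(w)\}$. Then $\Phi$ has the form described in Theorem~\ref{T:main}(1).
\end{thm}

\subsection{Objects supported on a fiber}

The assumption in Theorem~\ref{T:vertical} is set-theoretic. We first show that it implies the corresponding scheme-theoretic statement.

\begin{lem}\label{L:fiber}
Let $F\in\D(X\times Z)$ be supported on $X\times\{z\}$. If $\End(F)=\bC$ and $\Ext^i(F,F)=0$ for $i<0$, then $F\cong\pi_*F\boxtimes\cO_z$.
\end{lem}

\begin{proof}
Choose an affine neighborhood $U$ of $z$ on which the ideal of $z$ is generated by a regular sequence $u_1,\ldots,u_d$. Morphisms between objects supported on $X\times\{z\}$ can be computed on $X\times U$. Multiplication by $u_i$ is an endomorphism of $F$, hence a scalar. It is nilpotent on the cohomology sheaves of $F$, so it is zero.

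Let $I$ be the ideal sheaf of $X\times\{z\}$ in $X\times U$. By the Koszul resolution, the cone of $(u_1,\ldots,u_d):\cO^{\oplus d}\to I$ is an iterated extension of objects $\cO[j]$ with $j\geq1$. Since $\Hom(F[j],F)=0$ for $j\geq1$, the map
\[
\Hom(F\otimes I,F)\to\Hom(F^{\oplus d},F)
\]
is injective. It sends the natural morphism $F\otimes I\to F$ to $(u_1,\ldots,u_d)=0$, so that morphism vanishes. Hence $F$ is a direct summand of its cone, which is $N\boxtimes\cO_z$ for $N=F|_{X\times\{z\}}$.

The categories $\D(X)$ and $\D(X\times Z)$ are Hom-finite and idempotent complete, so they have the Krull--Schmidt property. If $N'$ is an indecomposable summand of $N$, then the K\"unneth formula gives
\[
\End(N'\boxtimes\cO_z)=\bigoplus_{j=0}^d\Ext^{-j}(N',N')\otimes\Ext^j(\cO_z,\cO_z).
\]
The terms with $j>0$ form a nilpotent ideal, and the quotient is the local ring $\End(N')$. Thus $N'\boxtimes\cO_z$ is indecomposable. As $F$ is indecomposable, $F\cong N'\boxtimes\cO_z$ for some such $N'$. Applying $\pi_*$ identifies $N'$ with $\pi_*F$.
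\end{proof}

\subsection{Proof of Theorem~\ref{T:vertical}}

Let $G_w=\pi_*\Phi(\cO_w)\in\D(X)$. By Lemma~\ref{L:fiber},
\begin{equation}\label{E:box}
\Phi(\cO_w)\cong G_w\boxtimes\cO_{f(w)}\qquad\text{for all }w\in W.
\end{equation}
We study the map $f$ in three steps.

\begin{lem}[Smoothness]\label{L:smooth}
The map $f:W\to Z$ is a smooth surjective morphism.
\end{lem}

\begin{proof}
By Recollection~\ref{R:standard}(2), the map $f$ is surjective, and its graph is the image of $\Supp\cE$ in $W\times Z$. So the graph is closed. With its reduced structure it is proper and bijective over $W$. Since $W$ is normal and the characteristic is zero, it maps isomorphically to $W$. Thus $f$ is a morphism.

Let $U\subset Z$ be open, let $W'=f^{-1}(U)$, and let $u\in\cO(U)$. The restriction of $\cE$ to $W'\times V$ is supported inside the open set $W'\times X\times U$, so multiplication by $u$ defines an endomorphism of $\cE|_{W'\times V}$. By Lemma~\ref{L:endomorphisms}, it equals multiplication by some $h\in\cO(W')$. Restricting to $\{w\}\times V$ and using \eqref{E:box} gives $h(w)=u(f(w))$ for all $w\in W'$, so $h=f^*u$. Consequently, for a sheaf $M$ of finite length supported in $W'$,
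\begin{equation}\label{E:linear}
\Phi(f^*u\cdot\id_M)=u\cdot\id_{\Phi(M)}.
\end{equation}

Now fix $w$, let $z=f(w)$, and let $u\in\mathfrak m_z\setminus\mathfrak m_z^2$. Choose a subscheme $\xi\subset Z$ of length two, supported at $z$, on which $u$ is non-zero. The object $G_w\boxtimes\cO_\xi$ is an extension of $\Phi(\cO_w)$ by itself. So it is isomorphic to $\Phi(M)$ for a sheaf $M$ of length two supported at $w$. Multiplication by $u$ is non-zero on $G_w\boxtimes\cO_\xi$, as one sees by applying $\pi_*$. By \eqref{E:linear}, multiplication by $f^*u$ is non-zero on $M$. Since $\mathfrak m_w^2M=0$, this shows that $f^*u\notin\mathfrak m_w^2$.

We conclude that $f^*:\mathfrak m_z/\mathfrak m_z^2\to\mathfrak m_w/\mathfrak m_w^2$ is injective, so $f$ is smooth at $w$.
\end{proof}

Since $\dim W=m+d$, every fiber $W_z=f^{-1}(z)$ is smooth and projective of pure dimension $m$. Let $\Phi_z:\D(W_z)\to\D(X)$ be the composition of the pushforward to $W$ with $\pi_*\circ\Phi$. This functor has a kernel, and $\Phi_z(\cO_w)=G_w$.

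\begin{lem}[The fibers are partners]\label{L:partners}
For every $z\in Z$, the fiber $W_z$ is connected and $\Phi_z$ is an equivalence.
\end{lem}

\begin{proof}
For $w,w'\in W_z$, equation \eqref{E:box} and the K\"unneth formula give
\[
\Ext^*_W(\cO_w,\cO_{w'})\cong\Ext^*_X(G_w,G_{w'})\otimes\Ext^*_Z(\cO_z,\cO_z).
\]
Comparing Poincar\'e polynomials, we find that $\Ext^*(G_w,G_{w'})=0$ for $w\neq w'$, and that $\dim\Ext^i(G_w,G_w)=\binom mi$ for all $i$. Recollection~\ref{R:standard}(1) gives $\Phi(\cO_w)\otimes\omega_V\cong\Phi(\cO_w)$, and hence $G_w\otimes\omega_X\cong G_w$.

By Recollection~\ref{R:standard}(4), the restriction of $\Phi_z$ to any connected component $Y$ of $W_z$ is an equivalence. If there were a point $w'\in W_z\setminus Y$, then $G_{w'}$ would correspond to a non-zero object of $\D(Y)$ orthogonal to all skyscraper sheaves. There is no such object, so $W_z=Y$.
\end{proof}

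Let $\mathcal S_z$ be the set of isomorphism classes of the objects $G_w$ with $w\in W_z$.

\begin{lem}[Constancy]\label{L:constant}
The set $\mathcal S_z$ does not depend on $z$.
\end{lem}

\begin{proof}
Since $Z$ is connected, it suffices to show that $\mathcal S_z=\mathcal S_{z_0}$ for all $z$ in a neighborhood of a given point $z_0$. Let $Y=W_{z_0}$, and let $\cK\in\D(W\times Y)$ be the kernel of $\Phi_{z_0}^{-1}\circ\pi_*\circ\Phi$. Its restriction to $\{w\}\times Y$ is $\Phi_{z_0}^{-1}(G_w)$, which is $\cO_w$ when $w\in Y$.

Let $\rho:W\times Y\to W$ be the projection. The map $\Supp\cK\to W$ is proper and has finite fibers over $Y$, so it is finite over an open neighborhood $W'$ of $Y$. The perfect complex $\rho_*\cK$ has derived fiber $\bC$ at every point of $Y$. After shrinking $W'$, we may assume that it is a line bundle on $W'$.

Pushforward along a finite morphism is exact and faithful, so $\cK$ is a sheaf over $W'$. Let $S\subset W'\times Y$ be its scheme-theoretic support. The $\cO_{W'}$-algebra $\rho_*\cO_S$ acts faithfully on the line bundle $\rho_*\cK$, so it equals $\cO_{W'}$. Thus $S$ is the graph of a morphism $g:W'\to Y$, and over $W'$ the sheaf $\cK$ is a line bundle on this graph. In other words,
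\[
G_w\cong G_{g(w)}\qquad\text{for all }w\in W'.
\]

Because $f$ is proper, $W_z\subset W'$ for all $z$ in a neighborhood of $z_0$. For such $z$, the morphism $g:W_z\to Y$ is injective, since distinct points of $W_z$ give non-isomorphic objects $G_w$ by Lemma~\ref{L:partners}. Both $W_z$ and $Y$ are irreducible and projective of dimension $m$, so this morphism is also surjective. Hence $\mathcal S_z=\mathcal S_{z_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vertical}]
Fix $z_0\in Z$, and let $Y=W_{z_0}$ and $\Phi_0=\Phi_{z_0}$. By Lemma~\ref{L:constant}, the object $\Phi_0^{-1}(G_w)$ is the skyscraper sheaf of a point of $Y$ for every $w\in W$. By \eqref{E:box}, the equivalence
\[
(\Phi_0^{-1}\boxtimes\id)\circ\Phi:\D(W)\to\D(Y\times Z)
\]
then sends every $\cO_w$ to the skyscraper sheaf of a point. The theorem follows from Recollection~\ref{R:standard}(3).
\end{proof}

\section{Cancellation}

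\subsection{Proof of Theorem~\ref{T:main}}

We use Fujita's cancellation theorem \cite{F81} in the following form: if $Y$, $Y'$ and $Z$ are smooth complex projective varieties with $H^1(Z,\cO_Z)=0$ and $Y\times Z\cong Y'\times Z$, then $Y\cong Y'$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
For (1), fix $w\in W$, and let $B\subset Z$ be the image of $\Supp\Phi(\cO_w)$. It is non-empty, closed and connected by Recollection~\ref{R:standard}(2). Any action $\lambda$ of $\bG_m$ on $Z$ extends to an action on $X\times Z$ that is trivial on $X$, and
\[
\mu_{X\times Z}((x,z),\lambda)=\mu_Z(z,\lambda).
\]
Proposition~\ref{P:weights} now shows that $\mu_Z(-,\lambda)$ is constant on $B$ for every $\lambda$. By Hypotheses~\ref{H:main}, the set $B$ contains no curve, so it is a single point. Thus Theorem~\ref{T:vertical} applies.

The map in (2) is surjective by (1) and injective by Fujita's theorem.

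For (3), apply (1) to $W=Y\times Z$. This gives a variety $Y'$ with $Y\times Z\cong Y'\times Z$ and $\D(Y')\cong\D(X)$. By Fujita's theorem, $Y\cong Y'$.
\end{proof}

\begin{cor}\label{C:reconstruction}
Assume Hypotheses~\ref{H:main}, and let $X$ be a smooth projective variety with $K_X$ or $-K_X$ ample. Then $X\times Z$ is its only Fourier--Mukai partner, and every autoequivalence of $\D(X\times Z)$ is standard.
\end{cor}

\begin{proof}
In Theorem~\ref{T:main}(1), we have $Y\cong X$ and $\Phi_0$ is standard by \cite{BO01}. Hence $W\cong X\times Z$ and $\Phi$ is standard.
\end{proof}

\subsection{Example: Fano varieties with a torus action}

\begin{prop}\label{P:fano}
Let $Z$ be a smooth Fano variety that has a torus action with finitely many fixed points. Then $Z$ satisfies Hypotheses~\ref{H:main}.
\end{prop}

\begin{proof}
Kodaira vanishing gives $H^1(Z,\cO_Z)=0$. Choose a one-parameter subgroup $\lambda$ with the same fixed points as the torus. A very ample power $\omega_Z^{-k}$ embeds $Z$ equivariantly in the space of lines in a representation $R=\bigoplus_jR_j$ of $\bG_m$, in such a way that $\cO(-1)|_Z\cong\omega_Z^k$ equivariantly. Here $R_j$ is the subspace of weight $j$.

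For $z=[\sum_j r_j]$ with $r_j\in R_j$, let $j(z)$ be the smallest $j$ such that $r_j\neq0$. The limit of $\lambda(t)z$ is $[r_{j(z)}]$, and the fiber of $\cO(-1)$ there has weight $j(z)$. Therefore $k\,\mu_Z(z,\lambda)=-j(z)$.

Suppose that $j(z)$ has a constant value $j$ on a curve $C$. The linear projection to $\bP(R_j)$ then has no base point on $C$. It defines a morphism $C\to\bP(R_j)$ under which $\cO(1)$ pulls back to the ample bundle $\cO(1)|_C$, so this morphism is not constant. But it sends each point to its limit, and so its image lies in the finite set of fixed points of $Z$. This is a contradiction.
\end{proof}

A maximal torus of a connected reductive group $G$ has finitely many fixed points on each $G$-orbit. So Proposition~\ref{P:fano} applies to every smooth Fano $G$-variety with finitely many orbits. This includes all flag varieties $G/P$ and all spherical Fano varieties.

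\subsection{Example: toric varieties}

For toric varieties the Fano condition can be weakened, because $\lambda$ is allowed to depend on the curve.

\begin{prop}\label{P:toric}
Let $Z$ be a smooth projective toric variety such that $K_Z$ has non-zero degree on every irreducible invariant curve. Then $Z$ satisfies Hypotheses~\ref{H:main}.
\end{prop}

\begin{proof}
Since $Z$ is rational, $H^1(Z,\cO_Z)=0$. Write $O_\sigma$ for the orbit corresponding to a cone $\sigma$. Suppose that $\sigma$ lies in a maximal cone with primitive generators $v_1,\ldots,v_d$, and that $\lambda=\sum c_iv_i$ has $c_i>0$ for all $v_i\notin\sigma$. On the chart $\mathbb A^d$ of this maximal cone, $\lambda$ acts with weights $c_1,\ldots,c_d$, and the points of $O_\sigma$ flow to the origin. Therefore
\begin{equation}\label{E:toric}
\mu_Z(z,\lambda)=c_1+\cdots+c_d\qquad\text{for }z\in O_\sigma.
\end{equation}

Let $C\subset Z$ be an irreducible curve, and let $O_\sigma$ be the orbit containing its general point. Orbits are affine, so $C$ also meets $O_\tau$ for some cone $\tau\supsetneq\sigma$. Choose a maximal cone containing $\tau$, and label its generators $v_1,\ldots,v_d$ so that $v_d\in\tau\setminus\sigma$. The wall spanned by $v_1,\ldots,v_{d-1}$ contains $\sigma$. Let $v_d'$ be the remaining generator of the other maximal cone along this wall, and write
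\[
v_d+v_d'+a_1v_1+\cdots+a_{d-1}v_{d-1}=0.
\]
The invariant curve $C'$ of this wall has $-K_Z\cdot C'=2+\sum a_i$.

For an integer $b\gg0$, consider
\[
\lambda=v_d'+\sum_{i<d}b\,v_i=-v_d+\sum_{i<d}(b-a_i)v_i.
\]
We apply \eqref{E:toric} to the first expression on $O_\sigma$, and to the second on $O_\tau$. The resulting values of $\mu_Z(-,\lambda)$ are $1+(d-1)b$ and $-1+(d-1)b-\sum a_i$. Their difference is $-K_Z\cdot C'\neq0$, so $\mu_Z(-,\lambda)$ is not constant on $C$.
\end{proof}

\begin{ex}
Proposition~\ref{P:toric} applies to the Hirzebruch surface $\mathbb F_n$ for every $n\neq2$. For $\mathbb F_2$, part (1) of Theorem~\ref{T:main} fails already when $X$ is a point, because the spherical twist in the structure sheaf of the $(-2)$-curve is not standard.
\end{ex}

\begin{rem}
The group actions are used only to verify the support condition of Theorem~\ref{T:vertical}. We do not know whether that condition holds for every Fano variety $Z$ and every $X$. In particular, Question~\ref{Q:main} is not settled here for Fano varieties with finite automorphism group.
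\end{rem}

\end{document}
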